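\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\spec}{\operatorname{spec}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Toeplitz matrices with asymptotically real spectrum]
{Banded Toeplitz matrices whose principal submatrices have asymptotically real spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize the complex banded Toeplitz matrices whose limiting set of eigenvalues is real, without any non-degeneracy assumption. The limiting set is real if and only if the symbol is real on a Jordan curve that separates the preimages of its values by modulus, and if and only if the sum of the distances from $\R$ of all eigenvalues of the $n\times n$ principal submatrix is bounded in $n$. The curve is then star-shaped, which yields a formula for the limiting eigenvalue distribution. Further, we construct an explicit real $13$-diagonal matrix whose limiting set is real although infinitely many of its principal submatrices have non-real eigenvalues. These results correct a theorem of Shapiro and \v{S}tampach and decide all its implications left open by their erratum.
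\end{abstract}

\maketitle

\section{Introduction}

Consider a Laurent polynomial
\begin{equation}\label{eq:b}
 b(z)=\sum_{k=-r}^{s}a_{k}z^{k},\qquad a_{k}\in\C,\quad a_{-r}a_{s}\neq0,\quad r,s\geq1,
\end{equation}
and the banded Toeplitz matrices $T_{n}(b)=(a_{i-j})_{i,j=1}^{n}$ with symbol $b$. We write $\lambda_{1,n},\dots,\lambda_{n,n}$ for the eigenvalues of $T_{n}(b)$, counted with algebraic multiplicity. Their behavior for large $n$ is governed by the zeros of $z\mapsto z^{r}(b(z)-\lambda)$, which we call the \emph{roots at $\lambda$} and label so that
\[
 0<|z_{1}(\lambda)|\leq|z_{2}(\lambda)|\leq\dots\leq|z_{r+s}(\lambda)|.
\]
Schmidt and Spitzer \cite{SchSp} showed that $\spec T_{n}(b)$ converges in the Hausdorff metric to the compact \emph{limiting set}
\[
 \Lambda(b)=\{\lambda\in\C \mid |z_{r}(\lambda)|=|z_{r+1}(\lambda)|\}.
\]
By a theorem of Hirschman \cite{Hi}, the measures $n^{-1}\sum_{k}\delta_{\lambda_{k,n}}$ converge weakly to a \emph{limiting measure} $\mu$ whose support equals $\Lambda(b)$. Both results can be found in \cite[Chp.~11]{BG}.

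The question of when these spectra are real was taken up by Shapiro and \v{S}tampach. Their main theorem \cite[Thm.~1]{SS} asserts the equivalence of the following statements:
\begin{enumerate}[(A)]
 \item $\Lambda(b)\subset\R$;
 \item $b$ is real on some Jordan curve in $\C\setminus\{0\}$;
 \item $\spec T_{n}(b)\subset\R$ for every $n$.
\end{enumerate}
The implications (C)$\Rightarrow$(A)$\Rightarrow$(B) hold. The proof of (B)$\Rightarrow$(C) was withdrawn in \cite{SSerr}, where the claim is retained as a conjecture. This also left open the implication (A)$\Rightarrow$(C), according to which reality in the limit forces reality for every size.

Since then, Giandinoto \cite{Gi} has extended (A)$\Rightarrow$(B) to block matrices. The work closest to ours is that of de~Bruijn and Hiltunen \cite{BH1,BH2}. They treat real symbols with $r=s$ under the assumption that
\begin{equation}\label{eq:strict}
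 |z_{r-1}(\lambda)|<|z_{r}(\lambda)|=|z_{r+1}(\lambda)|<|z_{r+2}(\lambda)|,\qquad\lambda\in\Lambda(b),
\end{equation}
where inequalities involving a non-existent root are omitted. In this setting, they prove that (A) holds exactly when the two middle roots at real $\lambda$ trace a smooth polar curve. Using asymptotics due to Bogoya and Grudsky, they also obtain that $\spec T_{n}(b)$ is then real for all large $n$; see \cite[Sec.~3]{BH2}. Assumption \eqref{eq:strict} is a genuine restriction: it excludes even the self-adjoint matrices whose symbol has more than one local maximum on the unit circle. It is also reported in \cite[Sec.~2]{BH2} that counterexamples to the sufficiency of (B) have been announced.

We find versions of (B) and (C) that are equivalent to (A) for every symbol \eqref{eq:b}. Call a Jordan curve $\gamma\subset b^{-1}(\R)$ \emph{separating} if
\begin{equation}\label{eq:sep}
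 b(z)=b(w)\in b(\gamma)\quad\Longrightarrow\quad|z|\leq|w|
\end{equation}
for all $z\neq0$ on or inside $\gamma$ and all $w$ on or outside $\gamma$. This condition involves only the roots at points of the compact real interval $b(\gamma)$.

\begin{thm}\label{thm:main}
For every complex Laurent polynomial \eqref{eq:b}, the following are equivalent:
\begin{enumerate}[{\upshape i)}]
 \item $\Lambda(b)\subset\R$;
 \item $b^{-1}(\R)$ contains a separating Jordan curve $\gamma$;
 \item $\sup_{n\in\N}\sum_{k=1}^{n}|\Im\lambda_{k,n}|<\infty$.
\end{enumerate}
If they hold, then $\Lambda(b)=b(\gamma)$, each ray from the origin meets $\gamma$ exactly once, and $\max_{k}|\Im\lambda_{k,n}|=O(n^{-1}\log n)$. If they fail, the sum in {\upshape(iii)} grows linearly in $n$.
\end{thm}

Our second result shows that (iii) cannot be replaced by (C), even if finitely many $n$ are disregarded.

\begin{thm}\label{thm:counter}
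Let
\begin{equation}\label{eq:counter}
 b(z)=z^{3}(1+2z^{2})g(z)^{2}-g(z),\qquad g(z)=\Bigl(z+\frac1z\Bigr)^{3}-\frac{1}{100}\Bigl(z+\frac1z\Bigr).
\end{equation}
This is a real symbol with $r=1$ and $s=11$, and $\Lambda(b)\subset\R$. Nevertheless, $T_{2k}(b)$ has a pair of non-zero purely imaginary eigenvalues for all $k$ in a set of positive density.
\end{thm}

Thus (A)$\Rightarrow$(C) is false. This does not follow from a counterexample to (B)$\Rightarrow$(A), which by definition has a non-real limiting set. Nor is it merely an effect of degeneracy, since (A)$\Rightarrow$(C) fails on an open set of real $13$-diagonal symbols satisfying \eqref{eq:strict}; see Theorem~\ref{thm:open}. We do not characterize the strictly smaller class of symbols defined by~(C).

Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main} and a formula for $\mu$ that is valid whenever $\Lambda(b)$ is real. Section~\ref{sec:ex} is devoted to examples. The first one shows that the word ``separating'' cannot be dropped, and answers a question on Hankel matrices from \cite{SS}. The second one proves Theorem~\ref{thm:counter}.

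\section{Main results}\label{sec:main}

\begin{defn}[\cite{SS}]
We denote by $\mathscr{R}$ the class of symbols \eqref{eq:b} with $\Lambda(b)\subset\R$.
\end{defn}

Two standard facts will be used repeatedly. The roots at $\lambda$ depend continuously on $\lambda$ as an unordered tuple. As $\lambda\to\infty$, the first $r$ of them tend to $0$ and the other $s$ tend to $\infty$.

\subsection{Proof of Theorem~\ref{thm:main}}

The equivalence of (i) and (ii) is the content of Theorems~\ref{thm:nec} and~\ref{thm:suf}, and the claims on eigenvalues are proved in Theorem~\ref{thm:sum}. The claim on rays is postponed to Theorem~\ref{thm:polar}. We begin by counting the roots on each side of the curve.

\begin{lem}\label{lem:count}
Let $\gamma\subset b^{-1}(\R)$ be a Jordan curve. Then $0$ lies inside $\gamma$. For $\lambda\notin b(\gamma)$, exactly $r$ roots at $\lambda$ lie inside $\gamma$ and $s$ lie outside.
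\end{lem}

\begin{proof}
If $0$ were outside, $\Im b$ would be harmonic inside $\gamma$ with zero boundary values, and $b$ would be constant. The set $\C\setminus b(\gamma)$ is connected, and no root meets $\gamma$ while $\lambda$ stays in it. Hence the counts are the same as for large $\lambda$.
\end{proof}

\begin{thm}\label{thm:nec}
If $b\in\mathscr{R}$, then $b^{-1}(\R)$ contains a Jordan curve. Every such curve $\gamma$ is separating and satisfies $b(\gamma)\subset\Lambda(b)$.
\end{thm}

\begin{proof}
The first sentence is \cite[Thm.~5]{SS}, which is not affected by \cite{SSerr}. In each of the half-planes $\pm\Im\lambda>0$ we have $|z_{r}(\lambda)|<|z_{r+1}(\lambda)|$. So the unordered tuple of the first $r$ roots varies continuously there, and it avoids $\gamma$. It lies inside $\gamma$ for large $\lambda$. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:inner}
 \text{for $\lambda\notin\R$, the roots inside $\gamma$ are exactly } z_{1}(\lambda),\dots,z_{r}(\lambda).
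\end{equation}
As $b^{-1}(\R)$ is nowhere dense, every $z\neq0$ on or inside $\gamma$ is a limit of points inside $\gamma$ at which $b$ is not real. Hence $|z|\leq|z_{r}(b(z))|$. In the same way, $|w|\geq|z_{r+1}(b(w))|$ for $w$ on or outside $\gamma$. This proves \eqref{eq:sep}. Taking $z=w\in\gamma$, we get $b(z)\in\Lambda(b)$.
\end{proof}

\begin{thm}\label{thm:suf}
If $\gamma\subset b^{-1}(\R)$ is a separating Jordan curve, then $\Lambda(b)=b(\gamma)$. In particular, $b\in\mathscr{R}$.
\end{thm}

\begin{proof}
For $\lambda\notin b(\gamma)$, put
\begin{equation}\label{eq:U}
 U(\lambda):=\max\log|z/w|,
\end{equation}
where $z$ and $w$ run over the roots at $\lambda$ inside and outside $\gamma$, respectively. The function $U$ is continuous. Away from the finitely many critical values of $b$, it is locally a maximum of finitely many harmonic functions. Isolated points are removable for bounded subharmonic functions, so $U$ is subharmonic on $\C\setminus b(\gamma)$.

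If $\lambda\to x\in b(\gamma)$, every limit point $(z,w)$ of the maximizing pairs is a pair to which \eqref{eq:sep} applies. Thus $\limsup_{\lambda\to x}U(\lambda)\leq0$. Moreover, $U(\lambda)\to-\infty$ as $\lambda\to\infty$. The strong maximum principle gives $U<0$ on the domain $\C\setminus b(\gamma)$. By Lemma~\ref{lem:count}, $|z_{r}|<|z_{r+1}|$ there, and so $\Lambda(b)\subset b(\gamma)\subset\R$. Theorem~\ref{thm:nec} now yields $b(\gamma)\subset\Lambda(b)$.
\end{proof}

For Hessenberg matrices, the criterion takes a simpler form.

\begin{cor}\label{cor:hess}
Let $r=1$, and let $\gamma\subset b^{-1}(\R)$ be a Jordan curve with $|z|=|z_{1}(b(z))|$ for all $z\in\gamma$. Then $\Lambda(b)=b(\gamma)\subset\R$.
\end{cor}

\begin{proof}
Suppose that $b(z)=b(z')$, with $z$ inside $\gamma$ and $z'\in\gamma$. There are points inside $\gamma$ arbitrarily close to $z'$ at which $b$ is not real. Since $b$ is an open map, their values are also attained near $z$, contrary to Lemma~\ref{lem:count}. Hence only points $z\in\gamma$ occur in \eqref{eq:sep}, and for them the inequality holds by assumption.
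\end{proof}

We turn to the eigenvalues. Put $D_{n}(\lambda):=\det(T_{n}(b)-\lambda)$. If the roots $z_{j}=z_{j}(\lambda)$ are distinct, Widom's formula \cite[Thm.~2.8]{BG} states that
\begin{equation}\label{eq:widom}
 D_{n}=\sum_{M}C_{M}W_{M}^{n},\qquad
 W_{M}=(-1)^{s}a_{s}\prod_{j\in M}z_{j},\qquad
 C_{M}=\prod_{j\in M,\ k\notin M}\frac{z_{j}}{z_{j}-z_{k}},
\end{equation}
where $M$ runs over the $s$-element subsets of $\{1,\dots,r+s\}$. We combine it with a Jensen-type inequality in a half-plane, a device familiar from trace formulas for non-self-adjoint operators.

\begin{thm}\label{thm:sum}
If $b\in\mathscr{R}$, then
\[
 \sum_{k=1}^{n}|\Im\lambda_{k,n}|=O(1)\quad\text{and}\quad\max_{1\leq k\leq n}|\Im\lambda_{k,n}|=O\Bigl(\frac{\log n}{n}\Bigr),\qquad n\to\infty.
\]
If $b\notin\mathscr{R}$, then $n^{-1}\sum_{k}|\Im\lambda_{k,n}|$ has a positive limit.
\end{thm}

\begin{proof}
All eigenvalues lie in the disc $|\lambda|\leq\sum|a_{k}|$. So the last limit exists and equals $\int|\Im\lambda|\,\dd\mu(\lambda)$, which is positive if the support $\Lambda(b)$ of $\mu$ is not real.

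Let $b\in\mathscr{R}$. Put $M_{0}:=\{r+1,\dots,r+s\}$, $W:=W_{M_{0}}$, and $F_{n}:=D_{n}/W^{n}$. The function $W$ is analytic off $\Lambda(b)$, and $|W|$ is continuous and positive on $\C$. Hence $F_{n}$ is analytic off $\Lambda(b)$, and $|F_{n}|$ is continuous on $\C$.

First, we bound $F_{n}$ independently of $n$. We have
\[
 b(z)-\lambda=W(\lambda)\prod_{j\leq r}(1-z_{j}/z)\prod_{j>r}(1-z/z_{j}).
\]
For large $\lambda$, averaging the logarithm over $|z|=1$ gives $W(\lambda)=-\lambda(1-a_{0}/\lambda+O(\lambda^{-2}))$. Since $T_{n}(b)$ has trace $na_{0}$, it follows that $F_{n}(\lambda)=1+O(\lambda^{-2})$ for each fixed $n$.

The discriminant $\Delta(\lambda):=\prod_{j<k}(z_{j}-z_{k})^{2}$ is a polynomial in $\lambda$ which vanishes only at the critical values of $b$. Fix $R>\sum|a_{k}|$ exceeding the moduli of these values. For $|\lambda|\leq R$ the roots are bounded, and always $|W_{M}|\leq|W|$. Therefore \eqref{eq:widom} gives
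\begin{equation}\label{eq:Fbound}
 |F_{n}(\lambda)|\leq\sum_{M}|C_{M}(\lambda)|\leq K|\Delta(\lambda)|^{-1/2},\qquad|\lambda|\leq R,
\end{equation}
with $K$ independent of $n$. In particular, the $F_{n}$ are uniformly bounded on $|\lambda|=R$. The maximum principle applied to $\lambda^{2}(F_{n}(\lambda)-1)$ yields $|F_{n}(\lambda)-1|\leq K'|\lambda|^{-2}$ for $|\lambda|\geq R$, with $K'$ independent of $n$. As $\log|\Delta|$ is locally integrable on $\R$, we conclude that
\[
 L:=\sup_{n}\int_{\R}\log^{+}|F_{n}(x)|\,\dd x<\infty.
\]

Second, let $B_{n}(\lambda)$ be the product of $(\lambda-\lambda_{k,n})/(\lambda-\overline{\lambda_{k,n}})$ over the eigenvalues in the upper half-plane. The function $F_{n}/B_{n}$ is analytic and bounded in that half-plane, and its modulus has the continuous boundary values $|F_{n}(x)|$. Hence, for $y>0$,
\[
 \log|F_{n}(\ii y)|-\log|B_{n}(\ii y)|\leq\frac1\pi\int_{\R}\frac{y\log^{+}|F_{n}(x)|}{x^{2}+y^{2}}\,\dd x\leq\frac{L}{\pi y}.
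\]
Multiplying by $y$ and letting $y\to\infty$, we obtain $2\sum_{\Im\lambda_{k,n}>0}\Im\lambda_{k,n}\leq L/\pi$. The same argument applies in the lower half-plane, and so $\sum_{k}|\Im\lambda_{k,n}|\leq L/\pi$.

Finally, we estimate a single eigenvalue. The function \eqref{eq:U} equals $\log|z_{r}/z_{r+1}|$. It is thus continuous and non-positive on $\C$, subharmonic off $\R$, and negative on $[R,R+1]$. Comparison with the harmonic measure of this interval in each half-plane gives a constant $c>0$ such that $U(\lambda)\leq-c|\Im\lambda|$ for $|\lambda|\leq R$. Note also that $|W_{M}|\leq e^{U}|W|$ for $M\neq M_{0}$, and that $|C_{M_{0}}|\geq2^{-rs}$.

Let $\lambda$ be a non-real eigenvalue of $T_{n}(b)$. For large $n$, it stays a fixed distance away from the non-real zeros of $\Delta$, because the spectra converge to $\Lambda(b)$. So $|\Delta(\lambda)|\geq c'|\Im\lambda|^{N}$, with $c'>0$ and $N$ depending only on $b$. Now $D_{n}(\lambda)=0$, \eqref{eq:widom}, and \eqref{eq:Fbound} imply
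\[
 2^{-rs}\leq K\bigl(c'|\Im\lambda|^{N}\bigr)^{-1/2}e^{-cn|\Im\lambda|}.
\]
Hence either $|\Im\lambda|\leq1/n$ or $cn|\Im\lambda|\leq\frac{N}{2}\log n+O(1)$.
\end{proof}

\subsection{The Jordan curve and the limiting measure}

In \cite[Sec.~2.2]{SS}, the measure $\mu$ is computed for real $b\in\mathscr{R}$ under the hypothesis that the curve has a polar parametrization. This hypothesis was verified in \cite{BH2} for real symbols with $r=s$ satisfying \eqref{eq:strict}. It turns out to hold throughout $\mathscr{R}$.

\begin{thm}\label{thm:polar}
Let $b\in\mathscr{R}$, and let $\gamma\subset b^{-1}(\R)$ be a Jordan curve. Then $\gamma$ can be parametrized as $\gamma(t)=\rho(t)e^{\ii t}$, $t\in[-\pi,\pi]$, with $\rho$ positive and continuous. Moreover,
\begin{equation}\label{eq:mu}
 \int\phi\,\dd\mu=\frac{1}{2\pi}\int_{-\pi}^{\pi}\phi\bigl(b(\gamma(t))\bigr)\,\dd t,\qquad\phi\in C(\R).
\end{equation}
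\end{thm}

\begin{proof}
We compare the roots at $\lambda$ with those at $\overline{\lambda}$. The function
\[
 V(\lambda):=\log|z_{r}(\lambda)|-\log|z_{r+1}(\overline{\lambda})|
\]
is continuous on $\C$, non-positive on $\R$, and tends to $-\infty$ at infinity. By \eqref{eq:inner}, it is subharmonic off $\R$ for the same reason as $U$. Hence $V<0$ off $\R$.

Let $z_{*}\in\gamma$ with $b'(z_{*})\neq0$, and let $\zeta$ be the local inverse of $b$ on a small disc centered at $b(z_{*})$, with $\zeta(b(z_{*}))=z_{*}$. It maps the real diameter onto an arc of $\gamma$ and the two half-discs to opposite sides of $\gamma$. Choose $\epsilon=\pm1$ so that $\zeta(\lambda)$ is inside $\gamma$ when $\epsilon\Im\lambda>0$. For such $\lambda$, \eqref{eq:inner} gives
\[
 H(\lambda):=\log|\zeta(\lambda)|-\log|\zeta(\overline{\lambda})|\leq V(\lambda)<0.
\]
The function $H$ is harmonic and vanishes on the diameter. With $\lambda=x+\ii y$, Hopf's lemma and the Cauchy--Riemann equations yield
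\[
 0>\epsilon\,\frac{\partial H}{\partial y}(x)=-2\epsilon\,\frac{\dd}{\dd x}\arg\zeta(x).
\]
As $\epsilon x$ increases, $\zeta(x)$ moves along $\gamma$ with the inside on its left. Since $b$ has only finitely many critical points, $\arg z$ increases strictly along the whole positively oriented curve. The total increase is $2\pi$ by Lemma~\ref{lem:count}. This proves the first claim and completes the proof of Theorem~\ref{thm:main}.

For \eqref{eq:mu}, we compare moments, as in \cite{SS}. The curve $\gamma$ is piecewise smooth, because $b^{-1}(\R)$ is locally a conformal image of a finite union of segments. For $m\geq0$, the constant term of $b^{m}$ is
\[
 h_{m}:=\frac{1}{2\pi\ii}\oint_{\gamma}b(z)^{m}\frac{\dd z}{z}.
\]
All but a bounded number of the diagonal entries of $T_{n}(b)^{m}$ equal $h_{m}$, so $h_{m}=\int x^{m}\dd\mu(x)$. In particular, $h_{m}$ is real. Since $b$ is real on $\gamma$ and $\Re(\dd z/(\ii z))=\dd t$, taking real parts gives
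\begin{equation}\label{eq:moments}
 h_{m}=\frac{1}{2\pi}\int_{-\pi}^{\pi}b(\gamma(t))^{m}\,\dd t.
\end{equation}
The Weierstrass approximation theorem now implies \eqref{eq:mu}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Example 1 (7-diagonal case)}

The symbol $b_{0}(z)=(1+z)^{3}/z$ is real on the curve $\gamma(t)=e^{\ii t}/(2\cos(t/3))$, $t\in[-\pi,\pi]$; see \cite[Sec.~4.3]{SS}. Indeed,
\[
 b_{0}(\gamma(t))=\frac{(1+2\cos(2t/3))^{3}}{4\cos^{2}(t/3)}.
\]
Hence
\[
 b(z):=2b_{0}(z)^{2}-13b_{0}(z)=\frac{2}{z^{2}}-\frac1z-9+z+17z^{2}+12z^{3}+2z^{4}
\]
is real on $\gamma$ as well. As $t$ runs from $0$ to $\pi$, the value $b_{0}(\gamma(t))$ moves from $27/4$ to $0$, so it equals $13/2$ at some $t_{0}\in(0,\pi)$. Thus $b$ vanishes both at $\gamma(t_{0})$ and at $\gamma(\pi)=-1$, while $|\gamma(t_{0})|<1$. The curve is not separating, and $b\notin\mathscr{R}$ by Theorem~\ref{thm:nec}. Already $T_{2}(b)$ has the eigenvalues $-9\pm\ii$. So (B) implies neither (A) nor (C). In view of the announcement mentioned in \cite{BH2}, we claim no priority for this fact.

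The example has a further consequence. The numbers $h_{m}$ are real, so \eqref{eq:moments} remains valid. They are therefore the moments of a positive measure on $\R$ with infinite support, and all Hankel matrices $(h_{i+j})_{i,j=0}^{n}$ are positive definite. In \cite[Sec.~2.2]{SS} it is asked whether this positivity forces a real symbol to lie in $\mathscr{R}$. The answer is negative.

\subsection{Example 2 (13-diagonal case)}

Here we prove Theorem~\ref{thm:counter}. The symbol \eqref{eq:counter} has six zeros on the unit circle. For small real $\lambda\neq0$, two of the corresponding roots move into the disc and four move out, which keeps $\Lambda(b)$ real. At $\lambda=0$, however, the latter four can outweigh the former two in the determinant.

Put $\kappa:=1/100$, define $\psi\in(0,\pi/2)$ by $2\cos\psi=2-\kappa$, and write $u=-z^{2}$. Let
\begin{align*}
 q(u)&:=(1-u)^{2}+\kappa u=1-2u\cos\psi+u^{2},\qquad p(u):=(1-u)q(u),\\
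 f(u)&:=(5-\kappa)-(9-3\kappa)u+(7-2\kappa)u^{2}-2u^{3}.
\end{align*}
Then $z^{3}g(z)=p(u)$, and multiplying out gives
\begin{equation}\label{eq:factor}
 uf(u)+(1-2u)p(u)=1,\qquad b(z)=\frac{p(u)f(u)}{z}.
\end{equation}
So $b$ is odd, its coefficients are non-negative, $r=1$, $s=11$, and $a_{-1}=5-\kappa$.

For $z=e^{\ii t}$, put $\sigma:=4\cos^{2}t=|1-u|^{2}$. Then $g=2(\sigma-\kappa)\cos t$ is real, and
\[
 z^{3}(1+2z^{2})=(2\sigma^{2}-9\sigma+7)\cos t+\ii\,(2\sigma^{2}-5\sigma+1)\sin t
\]
has squared modulus $1+2\sigma$. Since $|f(u)|=|1-z^{3}(1+2z^{2})g|$, we obtain, on the unit circle,
\begin{align}
 \Im b&=g^{2}\,(2\sigma^{2}-5\sigma+1)\sin t,\label{eq:Im}\\
 \Re b&=g\,\bigl(\tfrac12\sigma(\sigma-\kappa)(2\sigma^{2}-9\sigma+7)-1\bigr),\label{eq:Re}\\
 |f(u)|^{2}&=S(\sigma):=1+\sigma(\sigma-\kappa)\bigl((10-2\kappa)\sigma-7-\kappa\bigr).\label{eq:S}
\end{align}

\begin{lem}\label{lem:f}
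The function $\sigma S(\sigma)$ is strictly increasing for $\sigma\geq0$, and $f$ has no zeros in the closed unit disc. For $0<\tau\leq1$ and $u=\tau e^{\ii\theta}$, the modulus $|(1-u)f(u)|$ is non-decreasing in $\theta\in[0,\pi]$.
\end{lem}

\begin{proof}
In this proof we let $\kappa$ vary in $[0,1/100]$; formula \eqref{eq:S} remains valid. For $\sigma\geq0$,
\begin{align*}
 (\sigma S)'&=1+2\kappa(7+\kappa)\sigma-3(7+11\kappa-2\kappa^{2})\sigma^{2}+(40-8\kappa)\sigma^{3}\\
 &\geq1-\frac{64}{3}\sigma^{2}+39\sigma^{3}\geq1-\frac{4\,(64/3)^{3}}{27\cdot39^{2}}>0.
\end{align*}
Thus $S>0$ on $[0,4]$. So $f$ has no zeros on the unit circle, and the number of its zeros in the disc does not depend on $\kappa$. For $\kappa=0$, we have $f'<0$ on $\R$, $f(1)=1$, and $f(2)=-1$. Hence $f$ has a single real zero $u_{0}\in(1,2)$, and its other two zeros have squared modulus $5/(2u_{0})>1$.

Next, the function
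\[
 \frac{\partial}{\partial\theta}\log|(1-u)f(u)|=\frac{\Im u}{|1-u|^{2}}-\Im\frac{uf'(u)}{f(u)}
\]
is harmonic and bounded below in the upper half of the unit disc. It is continuous up to the boundary except at $u=1$. It vanishes on the diameter, and it is non-negative on the semicircle, where $|(1-u)f(u)|^{2}=\sigma S(\sigma)$ with $\sigma=2-2\cos\theta$. By the minimum principle with one exceptional boundary point, it is non-negative throughout.
\end{proof}

Let $\mathbb{D}_{+}:=\{|z|<1,\ \Im z>0\}$ and $Q:=\{z\in\mathbb{D}_{+}\mid\Re z>0\}$. We treat small and large values of $b$ separately.

\begin{lem}\label{lem:small}
For $0<x\leq1/20$, exactly two roots at $x$ lie in the closed unit disc. They are complex conjugate, and one of them belongs to $Q$.
\end{lem}

\begin{proof}
We first check that, on $\partial\mathbb{D}_{+}$, the symbol omits the connected set
\[
 E:=\{\lambda\in\C\mid0<|\lambda|\leq1/20,\ \Im\lambda\leq0\}.
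\]
On the diameter, $|b|\geq5-\kappa$. On the part of the semicircle where $\sigma\leq1/5$, formula \eqref{eq:Im} shows that $b=0$ or $\Im b>0$. Where $\sigma\geq1/5$, Lemma~\ref{lem:f} and the inequality $S(1/5)>4/5$ give
\begin{equation}\label{eq:lower}
 |b|=(\sigma-\kappa)\sqrt{\sigma S(\sigma)}>0.19\cdot0.4=0.076.
\end{equation}
Consequently, the number of roots in $\mathbb{D}_{+}$ is the same for all $\lambda\in E$.

By Lemma~\ref{lem:f}, the zeros of $b$ in $\overline{\mathbb{D}_{+}}$ are $\ii$ and the two points of the semicircle with $\sigma=\kappa$. At such a zero $\xi=e^{\ii t}$, we have $\xi b'(\xi)=-\xi g'(\xi)=-2\ii(3\sigma-\kappa)\sin t\neq0$. For small $\lambda$, the root near $\xi$ is therefore
\[
 \xi\Bigl(1+\frac{\ii\lambda}{2(3\sigma-\kappa)\sin t}+O(\lambda^{2})\Bigr).
\]
If $\lambda=-\ii\varepsilon$ with small $\varepsilon>0$, this root lies inside the unit circle for $\sigma=0$ and outside it for $\sigma=\kappa$. Hence $\mathbb{D}_{+}$ contains exactly one root for every $\lambda\in E$. As no root crosses $\partial\mathbb{D}_{+}$, this root equals $\ii+\lambda/(2\kappa)+O(\lambda^{2})$ for all small $\lambda\in E$. In particular, it lies in $Q$ for small $\lambda=x>0$. It stays in $Q$ for $0<x\leq1/20$, since $b$ is purely imaginary on the imaginary axis. Complex conjugation accounts for the lower half of the disc.
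\end{proof}

\begin{lem}\label{lem:unique}
If $b(z)=b(w)=x>0$ and $|z|=|w|\leq1$, then $w\in\{z,\overline{z}\}$. If, in addition, $z\notin\R$, then $b'(z)\neq0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:small}, we may assume that $x>1/20$. Consider the set
\[
 X:=\{u\in\C\mid|u|\leq1,\ 2\Re u\geq(1+|u|^{2})\cos\psi\}.
\]
On $X$ we have $|1-u|^{2}\leq(1+|u|^{2})(1-\cos\psi)\leq\kappa$. It follows that $|u|\geq9/10$, $|q|\leq2\kappa$, $|p|\leq1/500$, and
\[
 |b|\leq|u|^{-3/2}|p|(1+3|p|)<1/20.
\]
So neither $-z^{2}$ nor $-w^{2}$ belongs to $X$.

Let $\tau=|z|^{2}$ and $u=\tau e^{\ii\theta}$. The $\theta\in[0,\pi]$ with $u\notin X$ form an interval, on which
\[
 \frac{\partial|q(u)|^{2}}{\partial\theta}=4\tau\bigl((1+\tau^{2})\cos\psi-2\tau\cos\theta\bigr)\sin\theta
\]
is positive, except at $\theta=0,\pi$. By Lemma~\ref{lem:f} and \eqref{eq:factor}, the same is true of $\partial|b|/\partial\theta$. As $|b|$ is even in $\theta$, we get $w^{2}\in\{z^{2},\overline{z}^{2}\}$. The cases $w=-z$ and $w=-\overline{z}$ would give $b(w)=-x$, so the first claim follows.

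Since $b(z)>0$, the point $z$ is not on the imaginary axis. If $z\notin\R$, then $-z^{2}\notin\R$, so $|b|$ has a non-zero angular derivative at $z$. Hence $b'(z)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
First, we show that
\begin{equation}\label{eq:boundary}
 z\in\partial Q\ \text{ and }\ b(z)>0\quad\Longrightarrow\quad z\in(0,1].
\end{equation}
On the imaginary axis, $b$ is purely imaginary. Suppose that $b(e^{\ii t})$ is real and non-zero, with $0<t<\pi/2$. By \eqref{eq:Im}, $2\sigma^{2}-5\sigma+1=0$, whence $\sigma>1/5$ and $g>0$. Now \eqref{eq:Re} reads $b=g\,(\sigma(\sigma-\kappa)(3-2\sigma)-1)$. This is negative, because $\sigma^{2}(3-2\sigma)\leq1$ for $\sigma\geq0$. So \eqref{eq:boundary} holds.

Second, we construct the Jordan curve. For $x>0$, let $Z(x)$ be the non-empty set of those roots at $x$ which have the least modulus and satisfy $\Im z\geq0$. If $x_{j}\to x$, every limit point of a sequence of elements of $Z(x_{j})$ belongs to $Z(x)$. Therefore $A:=\{x>0\mid Z(x)\subset Q\}$ is open. By Lemma~\ref{lem:unique}, for $x\in A$ the set $Z(x)$ consists of one point $\zeta(x)$, which thus depends continuously on $x$. By Lemma~\ref{lem:small} and its proof, $A\supset(0,1/20]$ and $\zeta(0+)=\ii$. For large $x$, the root of least modulus is unique and hence real, so $A$ is bounded.

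Let $(0,\beta)$ be the first component of $A$. A limit point of $\zeta(x)$ as $x\to\beta-$ lies in $Z(\beta)\cap\overline{Q}$. By Lemma~\ref{lem:unique}, it is the only element of $Z(\beta)$, and we call it $\zeta(\beta)$. Since $\beta\notin A$, \eqref{eq:boundary} gives $\zeta(\beta)\in(0,1]$. Put $\zeta(0):=\ii$, which is a root of least modulus at $0$ by Lemma~\ref{lem:f}. As $b(\zeta(x))=x$, the map $\zeta$ on $[0,\beta]$ is a simple arc that runs through $Q$ from $\ii$ to the positive axis. Together with its reflections in the two axes and in the origin, it forms a Jordan curve. Because $b$ is real and odd, this curve satisfies the assumptions of Corollary~\ref{cor:hess}. Hence $\Lambda(b)=[-\beta,\beta]$.

Third, we compute the determinants. Expansion of a Hessenberg determinant along its first column gives the classical identity
\[
 \frac{1}{zb(z)}=\sum_{n=0}^{\infty}\frac{(-1)^{n}\det T_{n}(b)}{a_{-1}^{n+1}}\,z^{n},\qquad\det T_{0}(b):=1.
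\]
Thus $(-1)^{k}\det T_{2k}(b)=a_{-1}^{2k+1}c_{k}$, where, by \eqref{eq:factor},
\[
 \sum_{k=0}^{\infty}c_{k}u^{k}=\frac{1}{p(u)f(u)}=\frac{u}{p(u)}+\frac{1-2u}{f(u)}.
\]
The Taylor coefficients of the last term tend to $0$ by Lemma~\ref{lem:f}. For $k\geq-1$, the coefficients of $u/p(u)$ form a linear combination of $1$ and $e^{\pm\ii k\psi}$, with the values $0,0,1$ at $k=-1,0,1$. Consequently,
\[
 c_{k}=\frac1\kappa\biggl(1-\frac{\cos\bigl((k+\frac12)\psi\bigr)}{\cos(\psi/2)}\biggr)+o(1),\qquad k\to\infty.
\]
The number $2\cos\psi=199/100$ is not an algebraic integer, so $\psi/\pi$ is irrational. By Weyl's equidistribution theorem, the set of $k$ with $c_{k}<0$ has density $\psi/(2\pi)>0$.

Finally, since $b$ is odd, conjugation by the diagonal matrix with entries $(-1)^{j}$ takes $T_{2k}(b)$ to $-T_{2k}(b)$. Hence $D_{2k}(\lambda)=\prod_{j=1}^{k}(\lambda^{2}-\nu_{j})$, where $\nu_{1},\dots,\nu_{k}$ are the zeros of a real polynomial and $\nu_{1}\cdots\nu_{k}=a_{-1}^{2k+1}c_{k}$. If $c_{k}<0$, some $\nu_{j}$ is negative, and $\pm\ii\sqrt{|\nu_{j}|}$ are eigenvalues of $T_{2k}(b)$.
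\end{proof}

\subsection{Further examples obtained from Example 2}

The symbol \eqref{eq:counter} violates \eqref{eq:strict} at $\lambda=0$. A small perturbation removes this degeneracy while keeping any given non-real eigenvalue off the real line.

\begin{thm}\label{thm:open}
For infinitely many $n$, the space of real symbols with $r=1$ and $s=11$ has a non-empty open subset whose elements $\tilde b$ belong to $\mathscr{R}$, satisfy \eqref{eq:strict}, and have $\spec T_{n}(\tilde b)\not\subset\R$.
\end{thm}

\begin{proof}
We keep the notation of Example~2. The coefficients of $b$ are non-negative, so $b''>0$ on $(0,\infty)$. Hence $\zeta(\beta)$, being a limit of conjugate pairs of roots, is a root of multiplicity exactly two, and it splits into two real roots as $x$ increases past $\beta$. By Lemma~\ref{lem:unique}, we can therefore fix $x_{+}>\beta$ such that $|z_{2}(x)|<|z_{3}(x)|$ on $[1/20,x_{+}]$, and $z_{1}(x_{+})$, $z_{2}(x_{+})$ are real and distinct. These properties persist for $b_{\eta}(z):=b(z)+\eta z$ with small $\eta>0$.

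By \eqref{eq:Im} and \eqref{eq:lower}, at each point of $\partial\mathbb{D}_{+}$ we have $\Im b_{\eta}>0$ or $|b_{\eta}|>1/20$. So the number of solutions of $b_{\eta}=x$ in $\mathbb{D}_{+}$ is constant for $x\in[0,1/20]$. For small $\eta$ it equals one, by Lemma~\ref{lem:small} applied at $x=1/20$. Since $b_{\eta}$ is real and odd, its roots have the following properties:
\begin{enumerate}[(a)]
 \item $|z_{2}(x)|<|z_{3}(x)|$ for $x\in[-x_{+},x_{+}]$;
 \item $z_{1}(x)$ and $z_{2}(x)$ are non-real at $x=0$, and real and distinct at $x=\pm x_{+}$.
\end{enumerate}
Both properties are shared by every real symbol $\tilde b$ with $r=1$ and $s=11$ that is close enough to $b_{\eta}$.

For such $\tilde b$, the two smallest roots are the zeros of a real quadratic polynomial depending continuously on $x\in[-x_{+},x_{+}]$. Let $J\subset(-x_{+},x_{+})$ be the maximal interval around $0$ on which they are non-real. They merge at the endpoints of $J$, and so they trace a Jordan curve as $x$ runs over $\overline{J}$. Corollary~\ref{cor:hess} gives $\Lambda(\tilde b)=\overline{J}$, and (a) gives \eqref{eq:strict}.

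It remains to fix any $n$ for which $T_{n}(b)$ has a non-real eigenvalue. By continuity, $T_{n}(\tilde b)$ has one too, provided that $\eta$ is small and $\tilde b$ is close to $b_{\eta}$.
\end{proof}

\end{document}
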